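\documentclass[12pt,a4paper,aps,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks[4]
\begin{document}

\title{Lepton number violation by heavy triplet leptons near the pair threshold of muon colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\mu^+\mu^-$ annihilation gives a neutrinoless lepton-number-violating (LNV) signal of the Type III Seesaw, $\ell^\pm\ell^\pm W^\mp W^\mp Z/h$. It has two sources. One is the wrong-sign decay $E^-\to\ell^+W^-W^-$ of the charged triplet lepton, whose branching ratio is a few percent and does not depend on the Yukawa couplings. The other is the associated production $\mu^+\mu^-\to E^\pm NW^\mp$. We derive both rates analytically at tree level for a triplet mass $M\gg m_W$, including the terms without logarithms. For $M=0.45\sqrt s$ they give about 500 LNV events at $\sqrt s=10$ TeV and 1000 at 30 TeV, before flavor and hadronic branching fractions. The earlier study based on vector boson fusion found no usable LNV signal at 10 TeV, and at most one event above $M\simeq6$ TeV at 30 TeV. With its ten-event criterion and its least favorable flavor benchmark, the LNV reach becomes 4.5 TeV at a 10 TeV collider and 13.5 TeV at a 30 TeV collider, provided that the selection efficiencies exceed 28\% and 14\%, respectively. Efficiencies and backgrounds are not simulated.
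\end{abstract}

\maketitle

\section{Introduction}

Oscillation data require neutrino masses, but they do not tell us whether lepton number is broken. If it is, the masses can come from the dimension-five operator $LLHH$~\cite{Weinberg}. The Type III Seesaw generates this operator through Majorana fermion triplets with components $E^\pm$ and $N$~\cite{Foot}. Triplets are produced by gauge interactions even when their Yukawa couplings are tiny. To connect a triplet with the neutrino masses, however, one must also observe lepton number violation (LNV), because a Dirac triplet gives many of the same multilepton signals~\cite{AS}.

At hadron colliders the LNV channel is $E^\pm N\to\ell^\pm\ell^\pm ZW^\mp$~\cite{FHS,Arhrib,Cai}. Present searches exclude masses below about 0.9 TeV~\cite{ATLAS}. The projected discovery reach is 3.2 TeV at a 27 TeV machine~\cite{HELHC}, and the coverage of a 100 TeV machine has been estimated at 6--8 TeV~\cite{100TeV}. Recent hadron collider studies include Refs.~\cite{Elsayed,Denizli}.

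Li, Qin, Yao and Yuan~\cite{LQYY} studied muon colliders with
\begin{equation}
\sqrt s=3,\ 10,\ 30\ {\rm TeV},\qquad \mathcal L=1,\ 10,\ 90\ {\rm ab}^{-1}.
\label{lumi}
\end{equation}
They found that $E^+E^-$ can be discovered almost up to $M=\sqrt s/2$ in channels that do not show LNV. For LNV they considered $E^\pm N$ and $NN$ production by vector boson fusion (VBF). This gave too few events at 3 and 10 TeV, and at most one event for $M\gtrsim6$ TeV at 30 TeV. We know of no stronger LNV projection for this model at a muon collider.

In this work we show that VBF is not needed. One extra $W$ boson turns annihilation into an LNV process,
\begin{equation}
\mu^+\mu^-\to\ell^\pm\ell^\pm W^\mp W^\mp Z/h .
\label{signal}
\end{equation}
The $W$ can be emitted in the decay of a charged triplet or in the production. Its cost, a factor $\alpha_2=g^2/4\pi$, is largely offset by Sudakov logarithms. Our result, summed over charges and flavors, is
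\begin{equation}
\sigma_{\rm LNV}=\frac{\pi\alpha_2^2}{6s}\,\frac{\alpha_2}{16\pi}\,\big(R_0F+K\big).
\label{main}
\end{equation}
Here $R_0$ is the Born threshold factor, and the decay term $F$ and production term $K$ are given in Eqs.~(\ref{F}) and (\ref{K}).

That $W$ emission opens charged-current processes at a muon collider is known~\cite{Chen,Bottaro}. The closest work is Ref.~\cite{Capdevilla}, which computes the charged-current pair production of a heavy scalar doublet numerically. A decay into $\ell^+W^+W^+$ was computed for the triply charged member of a quintuplet in Ref.~\cite{KPR}. To our knowledge, the wrong-sign decay of the seesaw triplet, the analytic $E^\pm NW^\mp$ cross section, and their use for LNV are new.

Section~\ref{sec:model} describes the model and derives the three-body decay. Section~\ref{sec:prod} derives the production rates and compares the event numbers with VBF. We conclude in Sec.~\ref{sec:con}. All our numbers are evaluations of the displayed formulas with $\alpha_2=0.0339$ and $m_W=80.4$ GeV.

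\section{Type III Seesaw and heavy triplet leptons}
\label{sec:model}

\subsection{Interactions and two-body decays}

Consider one triplet of mass $M$, separated from any other triplet by much more than its width. To first order in its mixings $V_\ell$, the charged currents are~\cite{FHS,LQYY}
\begin{equation}
\mathcal L_{\rm CC}=-gW^+_\mu\Big[\bar N\gamma^\mu E+V_\ell^*\,\bar\nu_\ell\gamma^\mu P_RE+\frac1{\sqrt2}\big(\bar\nu_\ell+V_\ell^*\bar N\big)\gamma^\mu P_L\ell\Big]+{\rm H.c.}
\label{lag}
\end{equation}
The fields $N$ and $\nu_\ell$ are Majorana spinors, and we neglect the light lepton masses. The diagonal neutral current is $g\bar E\gamma^\mu E\,W^3_\mu$.

For $M\gg m_W$, each of the decays $E^-\to\ell^-Z$, $E^-\to\ell^-h$, $N\to\ell^-W^+$ and $N\to\ell^+W^-$ has the width
\begin{equation}
\Gamma_\ell=\frac{g^2|V_\ell|^2M^3}{64\pi m_W^2}.
\end{equation}
The total width of either state is $4\sum_\ell\Gamma_\ell$. Each of these four branching ratios is therefore $f_\ell/4$, where $f_\ell=\Gamma_\ell/\sum_{\ell'}\Gamma_{\ell'}$. The Casas-Ibarra matrix $\Omega$~\cite{CI} enters our rates only through the $f_\ell$. For the $\Omega=I$ benchmarks of Ref.~\cite{LQYY}, the fraction $f=f_e+f_\mu$ for $N_{1,2,3}$ is
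\begin{equation}
f=0.81,\ 0.73,\ 0.46\ \ {\rm (normal)},\qquad f=0.83,\ 0.59,\ 0.58\ \ {\rm (inverted)}.
\label{bench}
\end{equation}

The cascade $E^\pm\to N\pi^\pm$ can also lead to LNV~\cite{FHS}. Its branching ratio is below 1\% for $M\ge1$ TeV and $M\sum_\ell|V_\ell|^2\gtrsim10^{-3}$ eV, and it falls as $1/M^2$. We neglect it.

\subsection{The wrong-sign decay $E^-\to\ell^+W^-W^-$}

The decay $E^-(P)\to\ell^+(p)W^-(k_1)W^-(k_2)$ proceeds by exchange of $N$ or $\nu_\ell$. In this subsection we set $M=1$ and define
\begin{equation}
r=m_W^2,\quad L=\ln\frac1r,\quad q_i=P-k_i,\quad t=q_1^2,\quad u=q_2^2,\quad D=1-u .
\end{equation}
Up to a phase, Eq.~(\ref{lag}) gives the amplitude $g^2V_\ell^*\,\epsilon^*_{1\mu}\epsilon^*_{2\nu}A^{\mu\nu}/\sqrt2$, with
\begin{gather}
A^{\mu\nu}=\bar u(p)P_L\big[\gamma^\nu(a_t\slashed q_1+b_t)\gamma^\mu+\gamma^\mu(a_u\slashed q_2+b_u)\gamma^\nu\big]u(P),\\
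a_t=\frac1t+\frac1{t-1},\qquad b_t=\frac1{t-1}.\nonumber
\end{gather}
The Dirac equation yields
\begin{equation}
k_{1\mu}A^{\mu\nu}\equiv B^\nu=\bar u(p)P_L\Big[\frac{\gamma^\nu\slashed q_1}{t}-\frac{(\slashed q_2+1)\gamma^\nu}{D}\Big]u(P),\qquad k_2\cdot B=0 .
\end{equation}
The last identity confirms the relative sign of the two exchanges. It also removes the $1/r^2$ term from the polarization sum, so that
\begin{equation}
\sum|\epsilon_1^*\epsilon_2^*A|^2=\frac{\mathcal S(t,u)+\mathcal S(u,t)}r+\mathcal S_T,
\end{equation}
where $\mathcal S=-\sum B^\nu B^*_\nu$ and $\mathcal S_T=\sum A^{\mu\nu}A^*_{\mu\nu}$. Using $2p\cdot q_1=t-r$, $2P\cdot q_1=1+t-r$ and $2p\cdot P=t+u-2r$, the traces are
\begin{align}
\mathcal S={}&\frac{4(1-r+r^2)}{tD}-\frac{2(1-r)(2+r)}{D^2}+\frac{2(2+t-2r)}D+\frac{2D-4(1-r)}t-\frac{2r(1-r)}{t^2}-4,
\label{S}\\
\mathcal S_T={}&\Big\{4a_t^2\,[t(1-u)-r(1-r)]+4b_t^2(t+u-2r)+8(t-r)a_t(b_u-2b_t)+(t\leftrightarrow u)\Big\}\nonumber\\
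&+8(t+u-2r)\,[b_tb_u-(1-2r)a_ta_u].
\end{align}
We multiply by the phase space $dt\,du/256\pi^3$, the spin average $1/2$, and $1/2$ for the identical bosons. This gives
\begin{equation}
\Gamma(E^-\to\ell^+W^-W^-)=\Gamma_\ell\,\frac{\alpha_2}{4\pi}F,\qquad F=\int dt\,du\,\Big(\mathcal S+\frac r2\mathcal S_T\Big).
\label{G3}
\end{equation}

The Dalitz region is symmetric in $t$ and $u$. In terms of the rapidity $\chi$ of the second $W$, it is
\begin{equation}
D=2\sqrt r\cosh\chi-r,\quad 1\le\cosh\chi\le\frac1{2\sqrt r},\quad
t_\pm=\sqrt r\,e^{\pm\chi}\Big[1-\frac r{1-\sqrt r\,e^{\pm\chi}}\Big].
\end{equation}
Up to terms of order $rL$, the three integrals that are sensitive to a slow $W$ are
\begin{align}
\int\frac{dt\,du}{tD}&=\int\frac{2\chi\sinh\chi\,d\chi}{\cosh\chi-\sqrt r/2}=\frac{L^2}4-\frac{\pi^2}{12}+\frac\pi2\sqrt r,\nonumber\\
\int\frac{dt\,du}{D^2}&=\int\frac{\sinh^2\chi\,d\chi}{(\cosh\chi-\sqrt r/2)^2}=\frac L2-1+\frac\pi4\sqrt r,\nonumber\\
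\int\frac{dt\,du}{D}&=2\sqrt r\int\frac{\sinh^2\chi\,d\chi}{\cosh\chi-\sqrt r/2}=1-\pi\sqrt r .
\end{align}
For the others we may use the region $r<t<1$, $0<u<(1-r/t)(1-t)$, to the same accuracy:
\begin{equation}
\int dt\,du\,\Big\{1,\ \frac tD,\ \frac1t,\ \frac Dt,\ \frac r{t^2}\Big\}=\Big\{\frac12,\ \frac14,\ L-2,\ \frac{L-1}2,\ \frac12\Big\}.
\end{equation}
Every term of $\mathcal S_T$ is bounded by a constant times a sum of these integrands and their images under $t\leftrightarrow u$. It therefore contributes $O(rL^2)$ to $F$. Inserting the integrals in Eq.~(\ref{S}) and restoring $M$, we obtain
\begin{equation}
F=L^2-5L+\frac{25}2-\frac{\pi^2}3-3\pi\frac{m_W}M+O\Big(\frac{m_W^2}{M^2}L^2\Big),\qquad L=\ln\frac{M^2}{m_W^2}.
\label{F}
\end{equation}

There is a check on the constant. For $r\to0$, Eq.~(\ref{S}) also describes the emission of a gluon of mass $\sqrt r$ in the decay of a heavy quark to a massless quark and a scalar. The virtual correction to that decay is $-L^2+5L-\pi^2-15/2$ in units of $C_F\alpha_s/4\pi$. Adding $F$ gives $5-4\pi^2/3$, the known correction to top decay in the Goldstone limit~\cite{JK}.

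The mixing cancels in the branching ratio,
\begin{equation}
{\rm BR}(E^-\to\ell^+W^-W^-)=f_\ell\,\frac{\alpha_2}{16\pi}F .
\label{BR3}
\end{equation}
The flavor sum is 0.58\%, 1.7\%, 2.4\% and 4.0\% for $M=1$, 3, 5 and 12 TeV. The same particle thus decays both to $\ell^-Z$ and to $\ell^+W^-W^-$, which cannot happen if lepton number is conserved.

\section{Pair production of heavy leptons at muon collider}
\label{sec:prod}

For a pair of invariant mass squared $zs$ we define
\begin{equation}
\rho=\frac{M^2}{zs},\quad\beta=\sqrt{1-4\rho},\quad R=\beta(1+2\rho),\quad\Lambda=\ln\frac{1+\beta}{1-\beta},\quad\hat\sigma=\frac{\pi\alpha_2^2}{6s}.
\end{equation}
A subscript 0 on $\rho,\beta,R,\Lambda$ denotes the value at $z=1$. The beams are unpolarized.

\subsection{$E^+E^-$ Pair Production}

For $s\gg m_Z^2$ the triplet couples through $W^3$, and only left-handed muons contribute. The Born cross section is $\sigma_0=\hat\sigma R_0$~\cite{FHS}. The final state~(\ref{signal}) arises when one triplet has a wrong-sign decay and the other decays to $\ell Z$ or $\ell h$. Either triplet can play either role, so
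\begin{equation}
\sigma_{\rm LNV}^{\rm dec}=2\times\frac12\times\frac{\alpha_2}{16\pi}F\,\sigma_0 .
\label{dec}
\end{equation}
The extra $W$ takes its energy from the triplet mass. This contribution therefore has the same threshold behavior as the discovery channel.

\subsection{$E^\pm N$ Associated Production}

Consider $\mu^-(p_1)\mu^+(p_2)\to E^+(q_1)N(q_2)W^-(k)$. The conjugate process has the same rate. We set $s=1$ and define
\begin{gather}
P=p_1+p_2,\quad Q=q_1+q_2,\quad z=Q^2,\quad x=1-z,\nonumber\\
j^\alpha=\bar v(p_2)\gamma^\alpha P_Lu(p_1),\quad J^\alpha=\bar u(q_2)\gamma^\alpha v(q_1).
\end{gather}
The $W^-$ is emitted from the muon, the virtual boson or the heavy line. The $s$-channel bosons have virtuality at least $4M^2$, so we can drop their masses. The amplitude is then $g^3A/2$, with
\begin{align}
A={}&\frac{\bar v(p_2)\slashed J(\slashed p_1-\slashed k)\slashed\epsilon P_Lu(p_1)}{z\,(p_1-k)^2}
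+\frac{(P+Q)\!\cdot\!\epsilon\;j\!\cdot\!J+2\,k\!\cdot\!j\;J\!\cdot\!\epsilon-2\,k\!\cdot\!J\;j\!\cdot\!\epsilon}z\nonumber\\
&+\frac{\bar u(q_2)\slashed\epsilon(\slashed q_2+\slashed k+M)\slashed j\,v(q_1)}{(q_2+k)^2-M^2},
\label{amp}
\end{align}
where $\epsilon$ is the conjugated polarization vector. For $\epsilon\to k$ the three terms become $j\cdot J$ times $-1/z$, $x/z$ and $1$, which sum to zero.

The maximal $W$ energy is $\delta\simeq\beta_0^2\sqrt s/2$. We work to leading power in $m_W/\delta$ and $m_W/M$. The $W$ mass then matters only when the $W$ is soft or collinear with the muon, and we treat the three regions in turn.

\subsubsection{Hard emission}

Here $k^2=0$. Let $\theta$ be the angle between $k$ and $p_1$ in the collider frame, and put
\begin{equation}
S=\sin\frac\theta2,\quad C=\cos\frac\theta2,\quad y=\frac{2q_2\cdot k}x,\quad\bar y=1-y,\quad w=z(y\bar y-\rho).
\end{equation}
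The variable $y$ runs between $y_\pm=(1\pm\beta)/2$, and $w$ is the squared momentum of $N$ transverse to $k$.

We take $\epsilon=n_\pm$, the circular polarization vectors orthogonal to $k$ and $P$. With a suitable labeling and choice of phases, explicit spinors give
\begin{gather}
j=\sqrt2\,(C^2n_+-S^2n_-)-2SC\Big(\frac{2k}x-P\Big),\qquad\frac{p_1\cdot\epsilon}{p_1\cdot k}=-\frac{\sqrt2\,C}{xS},\nonumber\\
\frac{\bar v\gamma^\alpha\slashed k\slashed n_+P_Lu}{2p_1\cdot k}=\frac{2\sqrt2}xk^\alpha-\frac{2C}Sn_+^\alpha,\qquad\slashed k\slashed n_-P_Lu=0 .
\end{gather}
We also define
\begin{equation}
J_\pm=J\cdot n_\pm,\quad J_k=J\cdot k,\quad\eta=\frac{q_2\cdot\epsilon}{q_2\cdot k},\quad G=\eta\,J\cdot\epsilon^*+\frac{\bar u(q_2)\slashed\epsilon\slashed k\slashed\epsilon^*v(q_1)}{xy}.
\end{equation}
Using $J\cdot Q=0$, Eq.~(\ref{amp}) becomes, for each polarization, the sum of four terms:
\begin{equation}
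\begin{array}{c|c}
\epsilon=n_+&\epsilon=n_-\\ \hline
\sqrt2\,C^2\eta J_+&-\sqrt2\,S^2\eta J_-\\[4pt]
\dfrac{2C^3}{xS}J_+-\dfrac{4SC}x\eta J_k&-\dfrac{2SC}x(J_-+2\eta J_k)\\[10pt]
\dfrac{2\sqrt2}{x^2}(xS^2-2C^2)J_k-\sqrt2\,S^2G\ &\ -\dfrac{2\sqrt2}{x^2}(2+x)C^2J_k+\sqrt2\,C^2G\\[10pt]
-\dfrac{2SC}{xz}J_-&\dfrac{2C^3}{xzS}J_+
\end{array}
\end{equation}
Different rows carry different angular momenta about $k$. They do not interfere once we average over the azimuth of $q_2$. The required heavy-spin sums are
\begin{gather}
|J_\pm|^2=2z-4w,\quad|J_k|^2=2x^2y\bar y,\quad\eta J_k(J\cdot\epsilon)^*=\frac{2w(\bar y-y)}y,\nonumber\\
GJ_k^*=2x\bar y+\frac{2w(\bar y-y)}y,\quad|G|^2=\frac{4\,[x^2y\bar y+w(z-2w)+2x\bar yw]}{x^2y^2},
\end{gather}
together with $|\eta|^2=2w/x^2y^2$. Adding the eight squares gives
\begin{align}
x^2\sum|A|^2={}&8(C^4+S^4)\bigg\{\frac{C^2}{S^2}\frac{(1+z^2)(z-2w)}{z^2}+\frac{(x^2y\bar y+2xw)(1-2y\bar y)+2w(z-2w)}{y^2}\bigg\}\nonumber\\
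&+32C^2(C^2-S^2)\Big[4y\bar y-(\bar y-y)\Big(x\bar y+\frac{2w}y\Big)\Big]+128S^2C^2\bar y\Big(y+\frac wy\Big).
\label{A2}
\end{align}

Including the flux, spin and phase-space factors,
\begin{equation}
d\sigma=\hat\sigma\,\frac{\alpha_2}{4\pi}\,\frac38\,\frac{dz}x\,dS^2\,dy\;x^2\sum|A|^2 .
\end{equation}
We integrate over $S^2>S_c^2$ with $S_c\ll1$. The four angular structures in Eq.~(\ref{A2}) give $\ln(1/S_c^2)-5/3$, $2/3$, $1/6$ and $1/6$. The $y$ integrals follow from $\int dy\,\{1,y\bar y,1/y,1/y^2\}=\{\beta,R/6,\Lambda,\beta/\rho\}$. The result is
\begin{gather}
\frac{d\sigma_{\rm hard}}{dz}=\hat\sigma\,\frac{\alpha_2}{4\pi x}\Big[U(z)\ln\frac1{S_c^2}+n(z)\Big],\qquad U(z)=2R\,\frac{1+z^2}z,
\label{hard}\\
n(z)=2\big[1+z^2+2\rho z(1+2z)\big]\Lambda+(4z^2+3z-5)\beta+\frac23R\Big(6-\frac5z-12z-11z^2\Big).\nonumber
\end{gather}

\subsubsection{Collinear emission}

For $S<S_c$, that is for $k_T^2<x^2S_c^2s$, the rate factorizes. The splitting $\mu_L^-\to\nu W^-$, summed over transverse and longitudinal $W$ bosons, has the probability~\cite{CHT}
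\begin{equation}
d\mathcal P=\frac{\alpha_2}{4\pi}\frac{dz}x\,dk_T^2\,\frac{(1+z^2)k_T^2+2z^2m_W^2}{(k_T^2+zm_W^2)^2}.
\end{equation}
It multiplies the cross section $2\hat\sigma R/z$ for $\nu\mu^+\to E^+N$, taken with the same helicity weight $1/4$. When we integrate over $k_T$ and add Eq.~(\ref{hard}), the cut $S_c$ cancels. For $x\gg m_W/\sqrt s$,
\begin{equation}
\frac{d\sigma}{dz}=\hat\sigma\,\frac{\alpha_2}{4\pi x}\Big[U(z)\ln\frac{x^2s}{m_W^2}+H(z)\Big],\qquad H=n-U\ln z-\frac{2Rx^2}z .
\label{spec}
\end{equation}

\subsubsection{Soft emission}

Take $x<x_c$, with $m_W/\sqrt s\ll x_c\ll\beta_0^2$. Equation~(\ref{amp}) then reduces to the Born amplitude times a single dipole, between the incoming muon and $N$. The emission probability is
\begin{equation}
g^2\int\frac{d^3k}{(2\pi)^32k^0}\Big[\frac{2p_1\cdot q_2}{(p_1\cdot k)(q_2\cdot k)}-\frac{M^2}{(q_2\cdot k)^2}\Big],\qquad k^2=m_W^2 .
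\end{equation}
In this subsection $y=2p_1\cdot q_2/s$ is the Born angular variable, with $y_\pm=(1\pm\beta_0)/2$. We put $\lambda=\ln(y/\sqrt{\rho_0})$ and $Y_c=\ln(x_c\sqrt s/m_W)$.

We first impose the cut $k^0<e^\lambda x_c\sqrt s/2$ in the $N$ rest frame. It agrees with the true cut for $k$ along $p_1$. In units of $\alpha_2/\pi$ the integral is
\begin{equation}
\int_0^{Y_c+\lambda}d\chi\,\tanh\chi\,(2\chi-\tanh\chi)=(Y_c+\lambda)^2-(Y_c+\lambda)+1-\frac{\pi^2}{12}.
\label{soft1}
\end{equation}
The difference between the two cuts is finite for $m_W\to0$. Let hats denote directions in the $N$ frame, and let $c=\hat p_1\cdot\hat P$, so that $1-\beta_0c=e^{-\lambda}\sqrt{1-\beta_0^2}$. The difference is an average over $\hat k$,
\begin{equation}
\Big\langle\Big(\frac2{1-\hat k\cdot\hat p_1}-1\Big)\ln\frac{1-\beta_0c}{1-\beta_0\hat k\cdot\hat P}\Big\rangle
={\rm Li}_2\Big(1-\frac y{y_-}\Big)+{\rm Li}_2\Big(1-\frac y{y_+}\Big)+\lambda+\frac{\Lambda_0}{2\beta_0}-1 .
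\label{soft2}
\end{equation}
The term $-1$ in the weight is elementary and gives the last three terms. The pole term gives the dilogarithms. Indeed, both vanish at $\beta_0=0$, and at fixed $c$ both have the derivative
\[
\frac1{\beta_0(1-\beta_0c)}\ln\frac{(1-\beta_0c)^2}{1-\beta_0^2}.
\]

The normalized Born distribution is $3(1+2\rho_0-2y\bar y)\,dy/2R_0$. We integrate the dilogarithms by parts and use ${\rm Li}_2(1-\xi)+{\rm Li}_2(1-1/\xi)=-\frac12\ln^2\xi$. The Born averages are then
\begin{align}
4R_0\,\overline{(2\lambda-1)}&=(4+12\rho_0)\Lambda_0+2\beta_0-\frac{44}3R_0=H(1),\label{check}\\
4R_0\,\overline{\big(\lambda^2+{\rm Li}_2(1-y/y_-)+{\rm Li}_2(1-y/y_+)\big)}&=R_0(4-\Lambda_0^2)-6\rho_0\Lambda_0-3\beta_0 .
\end{align}
The sum of Eqs.~(\ref{soft1}) and (\ref{soft2}) therefore gives
\begin{gather}
\sigma_{\rm soft}=\hat\sigma\,\frac{\alpha_2}{4\pi}\big[4R_0Y_c^2+H(1)Y_c+c_0\big],\label{soft}\\
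c_0=R_0\Big(4-\frac{\pi^2}3-\Lambda_0^2\Big)+2(1-\rho_0)\Lambda_0-3\beta_0 .\nonumber
\end{gather}

\subsubsection{Total cross section}

We integrate Eq.~(\ref{spec}) over $x_c<x<\beta_0^2$ and add Eq.~(\ref{soft}). The cut $x_c$ cancels because $U(1)=4R_0$ and because of Eq.~(\ref{check}). Since the two sides of Eq.~(\ref{check}) were computed independently, this also checks the mass dependence of $n(z)$ at $z=1$. Changing variable from $z$ to $\beta$, one finds
\[
\int_{4\rho_0}^1dz\,\frac{U(z)-U(1)}{1-z}=-2\Lambda_0-\frac{16}3R_0-4R_0\ln\rho_0 .
\]
Hence
\begin{equation}
\sigma(E^+NW^-)=\hat\sigma\,\frac{\alpha_2}{4\pi}K,\qquad K=4R_0Y^2+\kappa_1Y+\kappa_0,\qquad Y=\ln\frac{\beta_0^2\sqrt s}{m_W},
\label{K}
\end{equation}
where
\begin{align}
\kappa_1&=8R_0\ln\frac s{M^2}-\frac{76}3R_0+2\beta_0+12\rho_0\Lambda_0,\\
\kappa_0&=c_0+\int_{4\rho_0}^1\frac{dz}{1-z}\Big\{2\,[U(z)-U(1)]\ln\frac{1-z}{\beta_0^2}+H(z)-H(1)\Big\}.
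\end{align}
These coefficients depend only on $M/\sqrt s$. Table~\ref{tab:k} lists the values we need.

\begin{table}[tb]
\begin{tabular}{|c|c|c|c|c|}
\hline
$M/\sqrt s$&$1/6$&0.30&0.40&0.45\\ \hline
$R_0$&0.995&0.944&0.792&0.612\\
$\kappa_1$&6.38&$-1.76$&$-4.59$&$-4.55$\\
$\kappa_0$&$-14.6$&$-2.92$&2.14&3.18\\ \hline
\end{tabular}
\caption{Coefficients in Eq.~(\ref{K}).}
\label{tab:k}
\end{table}

\subsection{LNV signal}

An $E^+NW^-$ event has the final state~(\ref{signal}) if $E^+\to\ell^+Z/h$ and $N\to\ell^+W^-$. This happens with probability $\frac12\times\frac14$. Both charges together give $\hat\sigma\alpha_2K/16\pi$.

In these events an $\ell W$ pair has mass $M$, whereas in Eq.~(\ref{dec}) the $\ell WW$ system does. The two masses differ by at least $m_W$, far more than the triplet width, so the contributions do not interfere. Their sum is Eq.~(\ref{main}). Restricting both leptons to $e$ or $\mu$ multiplies it by $f^2$.

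Table~\ref{tab:N} gives the event numbers for the luminosities~(\ref{lumi}). The column $N_{\rm had}$ includes a factor 0.316 for the decay of all three bosons to hadrons. We adopt the ten-event criterion of Ref.~\cite{LQYY} and list the selection efficiency needed to meet it,
\begin{equation}
\varepsilon_{10}=\frac{10}{f^2N_{\rm had}} .
\end{equation}
For $M=0.49\sqrt s$ the expansion in $m_W/\delta$ is less reliable. There we drop the non-negative production term, which gives a lower bound on the tree-level rate. In the other rows $m_W/\delta\le0.15$.

\begin{table}[tb]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$\sqrt s$ [TeV]&$M$ [TeV]&$R_0F$&$K$&$\sigma_{\rm LNV}$ [ab]&$N_{\rm LNV}$&$N_{\rm had}$&$\varepsilon_{10}$, $f=0.81$&$\varepsilon_{10}$, $f=0.46$\\ \hline
3&1.2&8.5&11.6&353&353&112&14\%&42\%\\ \hline
10&3&23.8&61.7&135&1350&427&3.6\%&11\%\\
10&4&24.6&30.5&87&870&275&5.5\%&17\%\\
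10&4.5&20.6&13.3&54&535&169&9.0\%&28\%\\
10&4.9&10.5&omitted&16.5&165&52&29\%&90\%\\ \hline
30&5&35.8&157&34&3040&961&1.6\%&4.9\%\\
30&9&48.1&101&26&2350&743&2.1\%&6.3\%\\
30&12&47.0&55.7&18&1620&513&3.0\%&9.1\%\\
30&13.5&38.5&28.3&12&1060&334&4.6\%&14\%\\
30&14.7&19.3&omitted&3.4&305&96&16\%&49\%\\ \hline
\end{tabular}
\caption{Tree-level LNV rates for one triplet, before selection. The last two columns correspond to $N_1$ and $N_3$ in the normal hierarchy. The latter is the least favorable case in Eq.~(\ref{bench}).}
\label{tab:N}
\end{table}

For a direct comparison with VBF we keep only $\mu^\pm\mu^\pm$ and drop the Higgs channel. At $\sqrt s=30$ TeV and $M=5$ TeV, Ref.~\cite{LQYY} obtains ten selected events for ${\rm BR}(N\to\mu^\pm W^\mp)=40.3\%$ in the $E^\pm N$ channel, or $22.2\%$ in the $NN$ channel. Since this branching ratio equals $f_\mu/4$, the two channels give $16.5f_\mu^2$ selected events in total. Equation~(\ref{main}) gives $480f_\mu^2$ fully hadronic events before selection. Annihilation thus gives more events whenever its efficiency exceeds 3.5\%. It still gives $170f_\mu^2$ events at $M=13.5$ TeV, more than twice the mass at which the VBF signal ends.

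The signal is also more constrained kinematically. In $W$ fusion the forward neutrinos escape. The final state~(\ref{signal}) contains no neutrinos, has two resonances of equal mass, and carries the full collision energy. The Standard Model can imitate it only through lost leptons or wrongly measured charges. The production term has the same two resonances as the $E^\pm N$ selection of Ref.~\cite{LQYY}, for which the background was found to be negligible at 30 TeV. We have not computed the background or the efficiency, so Table~\ref{tab:N} does not state a statistical significance.

Finally, we estimate the effect of further electroweak radiation on a sample that is inclusive in it. At double-logarithmic accuracy, the isovector part of the density matrix of a light doublet is damped by $\exp[-\alpha_2\ln^2(E^2/m_W^2)/4\pi]$, where $E$ is the hard scale~\cite{CCC}. Define
\[
a=\frac{\alpha_2}{2\pi}\ln^2\frac s{m_W^2},\qquad b=\frac{\alpha_2}{2\pi}\ln^2\frac{M^2}{m_W^2}.
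\]
Applying the damping to the two beams gives $\sigma_{EN}=\sigma_0(1-e^{-a})$ and $\sigma_{EE}=\sigma_0(1+e^{-a})/2$. Applying it to the decay leptons gives same-sign fractions $1/8$ and $(1-e^{-b})/8$, respectively. Therefore
\begin{equation}
\frac{\sigma_{\rm LNV}}{\sigma_0}\approx\frac{1-e^{-a}}8+\frac{(1+e^{-a})(1-e^{-b})}{16}.
\label{DL}
\end{equation}
The first-order term, $(a+b)/8$, reproduces the double logarithms of Eq.~(\ref{main}). For the points in Table~\ref{tab:N}, Eq.~(\ref{DL}) is 0.64--0.85 times its first-order term. This suggests that the required efficiencies may rise by a factor of up to about 1.6. It is only an estimate, since it omits single logarithms, photon radiation from the beams and threshold effects.

\section{Conclusion}
\label{sec:con}

We have shown that $\mu^+\mu^-$ annihilation gives a neutrinoless LNV signal of the Type III Seesaw. The charged triplet has a wrong-sign decay with total branching ratio $\alpha_2F/16\pi$, and $E^\pm N$ pairs are produced together with a $W$ boson at the rate~(\ref{K}). The flavor-summed cross section~(\ref{main}) depends only on $M$ and $\sqrt s$, for any Casas-Ibarra matrix that satisfies the assumptions of Sec.~\ref{sec:model}.

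At tree level, the 3 and 10 TeV colliders produce hundreds of LNV events, where VBF was found to be insufficient. For all benchmarks of Ref.~\cite{LQYY}, ten events remain at $M=4.5$ TeV for $\sqrt s=10$ TeV if the efficiency exceeds 28\%. The same holds at $M=13.5$ TeV for $\sqrt s=30$ TeV if it exceeds 14\%. Under these conditions the Majorana nature of the triplet can be tested up to 90\% of the kinematic limit for its discovery. A detector study is needed to fix the efficiencies and backgrounds.

\end{document}
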